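\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\DeclareMathOperator\tb{tb}
\DeclareMathOperator\tbb{\overline{tb}}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\sign{sign}

\begin{document}

\title{On a sign obstruction to contact cosmetic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etnyre and Shah proved that a non-trivial Legendrian knot in the standard contact $3$-sphere has no cosmetic contact surgeries, apart from possible $\pm2$ surgeries on certain Lagrangian slice knots. We give a short proof of their theorem. The sign of one determinant replaces all of the $d_3$-invariant computations, and it also removes the need for instanton Floer homology.
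\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Etnyre and Shah \cite{ES} on cosmetic contact surgeries.

The problem comes from smooth topology. Write $S^3_K(s)$ for the oriented manifold obtained by Dehn surgery with coefficient $s$ on a knot $K$ in $S^3$. The cosmetic surgery conjecture \cite[Conjecture~6.1]{Gordon} says that, for non-trivial $K$, different coefficients never give the same oriented manifold. Strong restrictions on a counterexample were found in \cite{DLME, Hanselman, NiWu}. The ones we use are stated in Section~\ref{past}.

Now let $L$ be a Legendrian knot in $(S^3,\xi_{std})$ and let $r$ be a non-zero rational number. A \dfn{contact $(r)$-surgery} on $L$ is Dehn surgery with \dfn{smooth coefficient} $s=r+\tb(L)$, together with a contact structure that equals $\xi_{std}$ outside a standard neighborhood of $L$ and is tight on the new solid torus. A pair of contact surgeries on $L$ is \dfn{cosmetic} if the smooth coefficients differ and the results are contactomorphic.

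\begin{conjecture}[Contact cosmetic surgery conjecture, \cite{ES}]\label{conj}
If a Legendrian knot in $(S^3,\xi_{std})$ has a cosmetic pair of contact surgeries, then it is smoothly unknotted.
\end{conjecture}

The result we reprove is the following.

\begin{theorem}[Etnyre and Shah, 2024 \cite{ES}]\label{main}
Let $L$ be a Legendrian knot in $(S^3,\xi_{std})$ in a non-trivial knot type $K$, and suppose that $L$ has a cosmetic pair of contact surgeries. Then the smooth coefficients are $\pm2$ and $L$ is Lagrangian slice. Moreover, $K$ is quasi-positive, has Seifert genus $2$, and satisfies $\tau(K)=0$ and $\tbb(K)=-1$.
\end{theorem}

Here $\tbb$ is the maximal Thurston-Bennequin invariant, $\tau$ is the Ozsv\'ath-Szab\'o concordance invariant, and \dfn{Lagrangian slice} means that $L$ bounds a Lagrangian disk in the standard symplectic $B^4$. In Section~\ref{limiting} we deduce the theorem from an elementary obstruction, valid for all knot types and all choices of tight contact structure on the surgery tori.

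\begin{theorem}\label{obstruction}
Let $L$ be any Legendrian knot in $(S^3,\xi_{std})$ and let $s$ be a positive rational number. If contact surgeries on $L$ with smooth coefficients $s$ and $-s$ are contactomorphic, then
\[
|\tb(L)|<s.
\]
\end{theorem}

The reason is that the surgered contact manifold remembers whether the smooth and contact coefficients have the same sign. We prove this in Section~\ref{signsec}.

\begin{remark}
The proof in \cite{ES} first excludes the coefficients $\pm1/n$ by the filtered instanton homology theorem of Daemi, Lidman, and Miller Eismeier \cite{DLME}. It then treats $\pm 2$ surgery separately for $\tb=-1$, $-2$, $-3$, and $\tb<-3$. Its main work is to compute $d_3$-invariants, which requires the signatures and inverse entries of two families of matrices of unbounded size. The later extension to integer homology sphere L-spaces \cite{CDS} also proceeds by computing $d_3$-invariants. Theorem~\ref{obstruction} replaces the use of \cite{DLME}, the division into cases, and these computations.

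The remaining ingredients are used as in \cite{ES}: Heegaard Floer theory \cite{Hanselman, NiWu, Plamenevskaya} restricts the coefficients and bounds $\tb$ from above, and work of Mark and Tosun \cite{MT} describes the knots in the one surviving case. A recent preprint \cite{OpenAI} announces a proof of the smooth conjecture, which would imply all of Conjecture~\ref{conj}. It starts from \cite{DLME, Hanselman} and adds a long analysis of instanton and non-abelian monopole moduli spaces. We make no use of it.
\end{remark}

\begin{remark}
The invariant behind Theorem~\ref{obstruction} is not new. Up to normalization, it is the mod $2$ invariant of plane fields in \cite[Proposition~3.4]{LPS}, which is familiar from the mod $2$ grading of Floer homology \cite{KM}, and our proof of its invariance is Gompf's argument for the $d_3$-invariant \cite{Gompf}. Gompf also showed that the result of contact $(-1)$-surgery on a knot determines the sign of the smooth coefficient \cite[Corollary~4.6]{Gompf}. The device of treating $\tb$ as a parameter in a linking matrix appears in the proof of \cite[Proposition~3.4]{DGS}. What we add is the value of the invariant for an arbitrary rational contact surgery, Proposition~\ref{formula}, and its application to cosmetic surgery.
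\end{remark}

\section{Background and preliminary results}\label{background}

This section states the published results that we quote. Section~\ref{surgsec} concerns surgery diagrams, Section~\ref{acsec} concerns almost complex $4$-manifolds, and Section~\ref{past} concerns cosmetic and fillable surgeries. Only the first two are needed for Theorem~\ref{obstruction}.

\subsection{Contact surgery}\label{surgsec}

By a \dfn{diagram} we mean a Legendrian link $L_1\cup\dots\cup L_m$ in $(S^3,\xi_{std})$ with a contact surgery coefficient $e_i=\pm1$ on each $L_i$. Once the link is oriented, its \dfn{linking matrix} $Q$ has the numbers $\tb(L_i)+e_i$ on the diagonal and the linking numbers elsewhere. This matrix presents the first homology of the surgered manifold.

The algorithm in \cite[Section~1]{DGS} converts any contact surgery into a diagram. We only need the general shape of its output.

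\begin{theorem}[Ding, Geiges, and Stipsicz, 2004 \cite{DG, DGS}]\label{algorithm}
For each rational $r\neq0$ there are integers $0\leq k<m$ and $0\leq a_1\leq\dots\leq a_m$, depending only on $r$ and with $a_i=0$ for $i\leq k$, such that every contact $(r)$-surgery on every Legendrian knot $L$ has a diagram of the following form.
\begin{enumerate}
\item The knot $L_1$ is $L$ stabilized $a_1$ times. For $i>1$, the knot $L_i$ is a Legendrian push-off of $L_{i-1}$ that is then stabilized $a_i-a_{i-1}$ times.
\item The coefficient $e_i$ is $+1$ for $i\leq k$ and $-1$ for $i>k$.
\end{enumerate}
The different contact $(r)$-surgeries come from the choices of signs for the stabilizations. For $r=3$ one has $k=1$ and $(a_1,a_2,a_3)=(0,1,1)$.
\end{theorem}

\subsection{Almost complex $4$-manifolds}\label{acsec}

Let $\xi$ be an oriented plane field on a closed oriented $3$-manifold $M$. A compact almost complex $4$-manifold $(W,J)$ \dfn{has boundary $(M,\xi)$} if $\partial W=M$ and $\xi=TM\cap JTM$, both with their orientations. We use three standard facts.

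\begin{enumerate}
\item[(A)] Every $(M,\xi)$ is the boundary of some $(W,J)$, see \cite[Section~4]{Gompf}.
\item[(B)] Suppose $(M,\xi)$ has a diagram in which $k$ of the coefficients are $+1$. Let $X$ be the result of attaching $2$-handles to $B^4$ along the $L_i$ with framings $\tb(L_i)+e_i$. Then $X\# k\CP^2$ has an almost complex structure with boundary $(M,\xi)$, see \cite[Propositions~3.1 and~3.4, Remarks~3.3 and~3.5]{DGS}.
\item[(C)] The Euler characteristic and signature of a closed almost complex $4$-manifold satisfy $\chi+\sigma\equiv0\pmod4$. This holds because $c_1^2=2\chi+3\sigma$ and $c_1^2\equiv\sigma\pmod 8$, see \cite[Chapter~1]{GS}.
\end{enumerate}

\subsection{Past results on cosmetic and fillable surgeries}\label{past}

In the next two statements $K$ is a non-trivial knot in $S^3$, and $S^3_K(s)$ and $S^3_K(s')$ are orientation preserving diffeomorphic with $s\neq s'$.

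\begin{theorem}[Hanselman, 2023 {\cite[Theorem~2]{Hanselman}}]\label{hanselman}
Either $\{s,s'\}=\{\pm2\}$ and $K$ has Seifert genus $2$, or $\{s,s'\}=\{\pm1/n\}$ for a positive integer $n$.
\end{theorem}

\begin{theorem}[Ni and Wu, 2015 {\cite[Theorem~1.2]{NiWu}}]\label{niwu}
The knot $K$ has $\tau(K)=0$.
\end{theorem}

The invariant $\tau$ bounds the classical invariants of Legendrian knots.

\begin{theorem}[Plamenevskaya, 2004 \cite{Plamenevskaya}]\label{taubound}
Every Legendrian representative $L$ in $(S^3,\xi_{std})$ of a knot type $K$ satisfies $\tb(L)+|\rot(L)|\leq2\tau(K)-1$.
\end{theorem}

Finally, a braid is \dfn{quasi-positive} if it is a product of conjugates of the standard positive generators. A knot, or a transverse knot, is quasi-positive if it is isotopic, respectively transversely isotopic, to the closure of such a braid.

\begin{theorem}[Mark and Tosun, 2024 {\cite[Corollaries~2.7 and~2.10]{MT}}]\label{marktosun}
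Let $L$ be an oriented Legendrian knot in $(S^3,\xi_{std})$ with positive transverse push-off $T$.
\begin{enumerate}
\item If, for some positive integer $n$, the contact $(n)$-surgery on $L$ with all stabilizations negative is weakly symplectically fillable, then $T$ is quasi-positive.
\item If $T$ is quasi-positive, $L$ is smoothly slice, and $\tb(L)=-1$, then $L$ is Lagrangian slice.
\end{enumerate}
\end{theorem}

\section{The sign of a contact surgery}\label{signsec}

Let $(M,\xi)$ be a contact rational homology sphere. Given a diagram for it with linking matrix $Q$ and with $k$ coefficients equal to $+1$, define
\[
\varepsilon(M,\xi)=(-1)^k\sign\det(-Q)\in\{\pm1\}.
\]

\begin{lemma}\label{invariance}
The sign $\varepsilon(M,\xi)$ depends only on the contactomorphism type of $(M,\xi)$.
\end{lemma}

\begin{proof}
Let $W=X\#k\CP^2$ be as in (B), and let $b$ be the number of positive eigenvalues of $Q$. Then $\varepsilon(M,\xi)=(-1)^{k+b}$. The manifold $W$ has homology only in degrees $0$ and $2$, and its intersection form $Q\oplus I_k$ is non-degenerate, so
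\[
\chi(W)+\sigma(W)=1+2(k+b).
\]
It therefore suffices to show that $\chi(W)+\sigma(W)$ is well-defined modulo $4$.

Let $W'$ come from a diagram for a contactomorphic manifold, and identify $\partial W'$ with $M$ by the contactomorphism. We may assume that $W$ and $W'$ induce the same orientation on $\xi$, since replacing $J$ by $-J$ reverses the orientation of the plane field and preserves that of the $4$-manifold. By (A) there is an almost complex manifold $V$ with boundary $(-M,\xi)$. Along a hypersurface in an oriented $4$-manifold, an almost complex structure is determined up to homotopy by its oriented complex tangencies. Hence the closed manifolds $W\cup_M V$ and $W'\cup_M V$ are almost complex. Both $\chi$ and $\sigma$ are additive under these gluings, so (C) gives
\[
\chi(W)+\sigma(W)\equiv-\chi(V)-\sigma(V)\equiv\chi(W')+\sigma(W')\pmod4.\qedhere
\]
\end{proof}

\begin{proposition}\label{formula}
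Let $(M,\xi)$ be the result of any contact $(r)$-surgery on a Legendrian knot $L$ in $(S^3,\xi_{std})$. If the smooth coefficient $s=r+\tb(L)$ is non-zero, then
\[
\varepsilon(M,\xi)=\sign(s/r).
\]
\end{proposition}

\begin{proof}
Take the diagram in Theorem~\ref{algorithm}, with its components oriented in parallel. We have $\tb(L_i)=\tb(L)-a_i$. For $j>i$ this is also the linking number of $L_i$ with $L_j$, because $L_j$ is smoothly isotopic, in the complement of $L_i$, to the Legendrian push-off of $L_i$. So the linking matrix is $Q(\tb(L))$, where
\[
Q(t)_{ij}=t-\min(a_i,a_j)+e_i\delta_{ij}.
\]
The polynomial $f(t)=\det(-Q(t))$ depends only on $r$, and not on $L$.

Write $r=p/q$ in lowest terms. For each negative integer $t$ there is a Legendrian unknot with $\tb=t$. Contact $(r)$-surgery on it has smooth coefficient $(p+qt)/q$, so $Q(t)$ presents the group $\Z/(p+qt)\Z$. Thus $f(t)^2=(p+qt)^2$ for infinitely many $t$, and so $f(t)=\pm(p+qt)$ as polynomials. In particular,
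\begin{equation}\label{ratio}
\frac{f(\tb(L))}{f(0)}=\frac{p+q\tb(L)}{p}=\frac sr.
\end{equation}

It remains to find the sign of $f(0)$. Since $a_i=0$ for $i\leq k$, we have
\[
-Q(0)=\begin{bmatrix}-I_k&0\\0&I_{m-k}+A\end{bmatrix},
\qquad A=\big(\min(a_i,a_j)\big)_{k<i,j\leq m}.
\]
The matrix $A$ is positive semi-definite, as it is the Gram matrix in $L^2(\R)$ of the indicator functions of the intervals $[0,a_i]$. Hence $\det(I_{m-k}+A)>0$, and $f(0)$ has sign $(-1)^k$. Equation~\eqref{ratio} now gives $\varepsilon(M,\xi)=(-1)^k\sign f(\tb(L))=\sign(s/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Set $t=\tb(L)$. The two contact coefficients are $s-t$ and $-s-t$, and they are non-zero by the definition of contact surgery. By Lemma~\ref{invariance} and Proposition~\ref{formula}, the numbers $s/(s-t)$ and $s/(s+t)$ have the same sign. Their product $s^2/(s^2-t^2)$ is therefore positive, so $|t|<s$.
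\end{proof}

\begin{remark}
Proposition~\ref{formula} says that $\varepsilon=-1$ exactly when the smooth coefficient lies strictly between $\tb(L)$ and $0$. This applies to unknots too. For example, smooth $2$ and $-2$ surgeries on a Legendrian unknot with $\tb=-3$ and $\rot=0$ are diffeomorphic but never contactomorphic. So in the last assertion of \cite[Theorem~1.6]{ES}, on unknots, one must assume that the two smooth coefficients have the same sign. That assertion plays no role in Theorem~\ref{main}.
\end{remark}

\section{Restricting contact cosmetic surgeries}\label{limiting}

We now combine Theorem~\ref{obstruction} with the results in Section~\ref{past}.

\begin{proof}[Proof of Theorem~\ref{main}]
Contactomorphisms preserve orientation. So by Theorem~\ref{hanselman} the smooth coefficients are $\pm s$, where $s=2$ or $s=1/n$, and by Theorem~\ref{niwu} we have $\tau(K)=0$. Theorem~\ref{taubound} then shows that
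\begin{equation}\label{bound}
\tb+|\rot|\leq-1
\end{equation}
for every Legendrian representative of $K$. Together with Theorem~\ref{obstruction}, this gives
\[
1\leq-\tb(L)<s\leq2.
\]
Hence $s=2$ and $\tb(L)=-1$. It follows from Theorem~\ref{hanselman} that $K$ has Seifert genus $2$, and from~\eqref{bound} that $\tbb(K)=-1$ and $\rot(L)=0$.

The two surgeries are thus contact $(-1)$-surgery and a contact $(+3)$-surgery. The first is Stein fillable \cite{Eliashberg}, and therefore so is the second. The diagram for the second involves just one stabilization, and we orient $L$ so that this stabilization is negative. By Theorem~\ref{marktosun}(1), the positive transverse push-off $T$ of $L$ is quasi-positive. In particular, $K$ is quasi-positive.

Write $T$ as the closure of a braid on $d$ strands that is a product of $c$ conjugates of positive generators. The self-linking number of $T$ is $c-d$ by \cite{Bennequin}, and it is also $\tb(L)-\rot(L)=-1$. The factorization gives a surface in $B^4$ with boundary $K$, made of $d$ disks and $c$ bands \cite{Rudolph}. This surface is connected, since $K$ is a knot, and it has Euler characteristic $d-c=1$. So it is a disk, and $K$ is smoothly slice. By Theorem~\ref{marktosun}(2), $L$ is Lagrangian slice.
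\end{proof}

\end{document}
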